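\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
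\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mean}{Mean}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spiral Ground States on a Superconducting Chain]{Spiral Ground States of Classical Spins on a Superconducting Chain with an Application to Majorana End Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of classical unit spins coupled with strength $J$ to tight-binding electrons with an $s$-wave pairing field $\Delta$. It was predicted in 2013 that the spins order in a planar spiral, and that the pitch of the spiral adjusts itself so that the electrons form a topological superconductor when $J>\Delta$.

We prove this prediction at weak coupling, for every fixed ratio $J/\Delta\neq1$ and every filling of the band other than $1/4$, $1/2$, $3/4$. The energy is minimized over all spin configurations. The minimizer is an exact planar spiral, it is unique up to a rotation, and its pitch differs from twice the Fermi momentum by $o(\Delta)$. For $J>\Delta$, every minimizer on an open chain carries a Majorana mode at each end, up to an exponentially small error.

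The proof compares the transfer matrices with a Dirac system whose Lyapunov exponents are maximal for the spiral. The comparison error is shown to be small relative to the squared distance from the spirals, and this is what makes the conclusion exact.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Main Results}\label{sec.1}

Let $S=(S_x)$ be a sequence of unit vectors in $\IR^3$, and let $\mu\in(-2,2)$, $J,\Delta>0$. Consider spin-$1/2$ fermions $c_x=(c_{x\uparrow},c_{x\downarrow})$ on the sites $1,\dots,N$ with the Hamiltonian
\begin{equation}\label{eq:1fock}
\begin{split}
\mathbf H_N(S)={}&-\sum_{x=1}^{N-1}(c_{x+1}^*c_x+c_x^*c_{x+1})+\sum_{x=1}^N c_x^*(J\,S_x\cdot\sigma-\mu)c_x\\
&+\Delta\sum_{x=1}^N(c_{x\uparrow}^*c_{x\downarrow}^*+c_{x\downarrow}c_{x\uparrow}),
\end{split}
\end{equation}
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Let $\tau_j$ be a second copy of the Pauli matrices. The associated Bogoliubov--de Gennes operator on $\ell^2(\IZ;\IC^2\otimes\IC^2)$ is
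\begin{equation}\label{eq:1H}
H(S)=h\tau_3+\Delta\tau_1+J\,S_x\cdot\sigma,\qquad (h\psi)_x=-\psi_{x+1}-\psi_{x-1}-\mu\psi_x .
\end{equation}
Denote by $H_N(S)$ its restriction to $\{1,\dots,N\}$ and by $H_+(S)$ its restriction to $\{1,2,\dots\}$. Up to the constant $-\mu N$, the lowest eigenvalue of \eqref{eq:1fock} is
\[
E_N(S)=-\tfrac14\tr|H_N(S)|.
\]
The problem is to find the spin configurations which minimize this energy.

\begin{defi}\label{def:1stationary}
A stationary configuration is a random sequence $S=(S_x)_{x\in\IZ}$ of unit vectors whose law is shift invariant. Set $\Tr f(H)=\IE\tr f(H(S))(0,0)$. The energy per site of $S$ is
\[
e(S)=-\tfrac14\Tr|H(S)|.
\]
The structure factor of $S$ is the probability measure $\nu=\nu_S$ on $[0,\pi]$ determined by
\[
\IE\,S_0\cdot S_y=\int\cos(\theta y)\,d\nu(\theta),\qquad y\in\IZ.
\]
The spiral of pitch $q$ is $s^q_x=(\cos qx,\sin qx,0)$. We regard a periodic configuration as stationary by applying a random shift, and a spiral by applying a random rotation. The structure factor of $s^q$, $0\le q\le\pi$, is the point mass at $q$.
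\end{defi}

If a spiral of suitable pitch is imposed, then \eqref{eq:1fock} is a topological superconductor in the sense of Kitaev \cite{K}; see \cite{CEAB,MM}. The pitch has to lie in a window of width $O(J)$ around twice the Fermi momentum. Vazifeh and Franz \cite{VF}, Klinovaja, Stano, Yazdani and Loss \cite{KSYL}, and Braunecker and Simon \cite{BS} predicted that the spins choose such a spiral by themselves. This is called self-organized topological superconductivity. The mechanism goes back to the work \cite{BSL} on nuclear spins in a normal wire.

The prediction rests on three kinds of evidence. In \cite{KSYL,BS} the energy is expanded to second order in $J$, which gives the Ruderman--Kittel--Kasuya--Yosida interaction. A translation invariant quadratic energy of this type is always minimized by a spiral \cite{LK}. In \cite{VF,HSS}, and for a normal wire in \cite{SRF}, the full energy is minimized within the family of spirals. Finally, there are Monte Carlo simulations \cite{RMF,GDM,NVPW}. The last of these also finds ground states which are not spirals, so some restriction on the parameters is to be expected. To our knowledge, minimality of the spiral among all configurations has not been proved in the regime of the prediction. The classical theorems on ground states of fields coupled to lattice fermions, such as those of Kennedy and Lieb \cite{KL} and of Lieb and Nachtergaele \cite{LN} on the Peierls instability, concern half filling and period two.

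The goal of this paper is to prove the prediction at weak coupling. We assume that
\begin{equation}\label{eq:1assume}
J=\ka\Delta,\qquad \ka\in(0,\infty)\setminus\{1\},\qquad |\mu|=2\cos k,\qquad k\in(0,\pi/2)\setminus\{\pi/4\}.
\end{equation}
Thus $k$ is the Fermi momentum of the electrons if $\mu<0$, and of the holes if $\mu>0$.

\begin{thmA}
Assume \eqref{eq:1assume}. There exist $\Delta_0,c,g>0$, depending only on $k$ and $\ka$, such that for $0<\Delta\le\Delta_0$ there is a number $q_*\in(0,\pi)$ for which the following statements hold.

$(1)$ Every stationary configuration obeys
\begin{equation}\label{eq:1main}
e(S)-e(s^{q_*})\ge c\int\min\bigl(\Delta^2,(\theta-q_*)^2\bigr)\,d\nu_S(\theta).
\end{equation}
The configuration $S$ minimizes $e$ if and only if it is almost surely a rotation of $s^{q_*}$.

$(2)$ We have $q_*=2k+o(\Delta)$ as $\Delta\to0$.

$(3)$ The operator $H(s^{q_*})$ has no spectrum in $(-g\Delta,g\Delta)$. The dimension of $\ker H_+(s^{q_*})$ is odd if $J>\Delta$ and even if $J<\Delta$.
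\end{thmA}

Let $\Xi\psi=\sigma_2\tau_2\overline\psi$. Then $\Xi^2=1$ and $\Xi H(S)=-H(S)\Xi$. A unit vector with $\Xi\psi=\psi$ corresponds to a self-adjoint linear combination of the fermion operators, that is, to a Majorana operator. The norm of its commutator with $\mathbf H_N(S)$ is proportional to $\|H_N(S)\psi\|$.

\begin{thmB}
In the setting of Theorem~A there exist $C,c>0$, depending on $k,\ka,\Delta$ but not on $N$, such that the following statements hold for every $N\ge4$ and every minimizer $S$ of $E_N$.

$(1)$ There are $R_x\in SO(3)$ with $S_x=R_xs_x^{q_*}$ and $\sum_{x=1}^{N-1}|R_{x+1}-R_x|^2\le C$.

$(2)$ The matrix $H_N(S)$ has at most $C$ eigenvalues in $(-g\Delta/2,g\Delta/2)$.

$(3)$ Let $J>\Delta$ and $1\le n\le N/2$. There are $\Xi$-invariant unit vectors $\psi^L$ and $\psi^R$, supported on the first $n$ sites and on the last $n$ sites respectively, with
\[
\|H_N(S)\psi^L\|+\|H_N(S)\psi^R\|\le Ce^{-cn}.
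\]
In particular, the two lowest eigenvalues of $\mathbf H_N(S)$ differ by at most $Ce^{-cN/3}$.
\end{thmB}

\begin{remark}
$(1)$ Theorem~A does not follow from second order perturbation theory. When $J$ is comparable to $\Delta$, the higher orders in $J$ contribute terms of size $\Delta^2$ to $e(S)$. This is also the cost of moving the pitch out of the topological window.

$(2)$ The number $k/\pi$ may be rational or irrational, and no Diophantine condition is needed. The threshold $\Delta_0$ comes in part from a compactness argument, and we do not estimate it.

$(3)$ At half filling the antiferromagnet $s^\pi$ is a minimizer for all $J$ and $\Delta$; see Remark~\ref{rem:4half}. We do not treat $k=\pi/4$, where the unit length of the spins no longer forces a wave of wave number $2k$ to be circular. Nor do we treat the transition point $J=\Delta$.
\end{remark}

\begin{remark}
We write the energy as an integral of sums of Lyapunov exponents over the imaginary energies $i\omega\Delta$. For $\omega$ of order one, only the resonant pair of momenta $\pm k$ matters, and the transfer matrices are close to those of a Dirac system. For a spiral of pitch $2k$ the generator of this system is constant and Hermitian, so it attains the obvious upper bound on the exponents. Since defects may be arbitrarily rare, every error has to be small compared with the right-hand side of \eqref{eq:1main}. We achieve this by expanding around the nearest spiral, in the spirit of proofs of crystallization such as \cite{T}. Sections~\ref{sec.2} and \ref{sec.3} develop the two general tools. Sections~\ref{sec.4} and \ref{sec.5} apply them to \eqref{eq:1H}, and Section~\ref{sec.6} contains the proofs of the theorems.
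\end{remark}

\section{A General Expansion for Rotation Invariant Functionals of a Spin Configuration}\label{sec.2}

In this section we show that the expectation of a smooth, rotation invariant, almost local functional is determined, up to a quadratic error, by the mean deviation of the pitch.

We begin with conventions for the whole paper. The unitary $i(-1)^x\tau_1$ commutes with $\Xi$ and replaces $\mu$ by $-\mu$ in \eqref{eq:1H}. Hence we may assume $\mu=-2\cos k$. The antiunitary $\psi\mapsto\sigma_2\overline\psi$ conjugates $H(S)$ to $H(-S)$. Multiplying $S$ by an independent random sign therefore changes neither $\Tr f(H)$ nor $\nu_S$, and we always assume that $S$ and $-S$ have the same law. Set
\[
v=2\sin k,\qquad \ve=\Delta/v,\qquad \la X\ra=(1+X^2)^{1/2}.
\]
The letters $c,C$ denote positive constants depending only on $k,\ka$, unless we say otherwise. We take $\ve$ small, fix $q$ with $|q-2k|\le\ve$, and write $s=s^q$. Then $q$ stays away from $0,\pi/2,\pi$. We identify the plane of $s$ with $\IR^2$ or $\IC$, so that $s_x=e^{iqx}$. The dot product on $\IC^3$ is bilinear, and $|\cdot|$ denotes the Euclidean or the operator norm.

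\begin{defi}\label{def:2main}
$(1)$ Fix a smooth even function $0\le\chi\le1$ with $\chi=1$ on $[-1,1]$ and support in $[-2,2]$. Define the real Schwartz function $\vp$ by $\chi(t)=\int\vp(X)e^{itX}dX$.

$(2)$ Let $K\ge1$. We always assume that the closed intervals of radius $2K\ve$ around $0,q,\pi$ are disjoint. With $t=(\theta-q)/\ve$, set
\[
Q=\int\min(1,t^2)\,d\nu,\qquad \Theta=\int t\chi(t)\,d\nu,\qquad d_K=\int\bigl(1-\chi(t/K)^2\bigr)d\nu .
\]

$(3)$ The envelopes of a bounded sequence $S$ are
\[
m_K(x)=K\ve\sum_y\vp(K\ve(x-y))e^{-iqy}S_y,\qquad n_K(x)=K\ve\sum_y\vp(K\ve(x-y))S_y .
\]

$(4)$ For $u:\IZ\to\IR^3$, set
\[
\|u\|^2=\ve\sum_x\la\ve x\ra^{-6}|u_x|^2,\qquad |u|_1=\ve\sum_x\la\ve x\ra^{-6}|u_x| .
\]
A real $C^2$-function $G$ on a neighborhood of the closed unit ball of $\ell^\infty(\IZ;\IR^3)$ is called $M$-regular if $G(RS)=G(S)$ for $R\in SO(3)$, and
\[
|G'(S)u|\le M\|u\|,\qquad |G''(S)(u,u)|\le M\|u\|^2
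\]
for all $S$ in the unit ball and all bounded $u$.
\end{defi}

Note that $|u|_1\le C\|u\|$ and $|m_K|,|n_K|\le C\|S\|_\infty$. By Poisson summation,
\begin{equation}\label{eq:2poisson}
K\ve\sum_y\vp(K\ve y)e^{i\alpha y}=\chi\bigl(\alpha/(K\ve)\bigr),\qquad|\alpha|\le\pi .
\end{equation}
In particular, the envelopes of $s$ are $m_K=m_*:=(1,-i,0)/2$ and $n_K=0$.

Every linear map $F:\IR^2\to\IR^3$ has the form $Fe^{i\alpha}=me^{i\alpha}+\overline me^{-i\alpha}$ with $m\in\IC^3$. We have
\[
|Fe^{i\alpha}|^2-1=(2|m|^2-1)+(m\cdot m)e^{2i\alpha}+\overline{(m\cdot m)}e^{-2i\alpha}.
\]
The numbers $1,e^{2iq},e^{-2iq}$ are uniformly separated. Inverting a Vandermonde matrix, we get for every $x$,
\begin{equation}\label{eq:2three}
|F^TF-1|\le\bigl|2|m|^2-1\bigr|+2|m\cdot m|\le C\sum_{|y-x|\le1}\bigl||Fs_y|^2-1\bigr|.
\end{equation}
This is where $k\ne\pi/4$ is used. By the polar decomposition, $F$ lies within $|F^TF-1|$ of the restriction of a rotation to $\IR^2$.

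\begin{lemma}\label{lem:2envelope}
Let $S$ be stationary. The following statements hold.

$(1)$ $2\IE|m_K|^2=1-d_K$, $\IE\,m_K\cdot m_K=0$, and $\IE|n_K|^2\le d_K$.

$(2)$ $\IE\bigl[(2|m_K|^2-1)^2+|m_K\cdot m_K|^2\bigr]\le C(d_K+K^2\ve^2Q)$.

$(3)$ $\max_{0\le y\le1/\ve}\IE|m_K(y)-m_K(0)|^2\ge c(Q-d_K)$.

$(4)$ $\IE\min_{R\in SO(3)}\|S-Rs\|^2\le CQ$.
\end{lemma}

\begin{proof}
The spectral measure of the process $S$ is the even extension of $\nu$ to the circle, normalized to have mass one. By \eqref{eq:2poisson}, $m_K(0)$, $\overline{m_K(0)}$ and $n_K(0)$ are obtained from $S$ by multipliers with disjoint supports near $q$, $-q$ and $0$. This gives $(1)$.

Let $F$ correspond to $m=m_K(0)$. The same calculation gives
\begin{equation}\label{eq:2approx}
\IE|S_x-Fs_x|^2=\int|e^{i\ve tx}-\chi(t/K)|^2d\nu\le2d_K+8K^2\ve^2x^2Q .
\end{equation}
Since $|S_x|=1$ and $|F|\le C$, we have $||Fs_x|^2-1|\le C|S_x-Fs_x|$. So $(2)$ follows from \eqref{eq:2three} and \eqref{eq:2approx}. Now take $K=1$ and note that $d_1\le Q$. Then $\IE\|S-Fs\|^2\le CQ$ and $\IE|F^TF-1|^2\le CQ$, which proves $(4)$.

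Finally,
\[
\IE|m_K(y)-m_K(0)|^2=\tfrac12\int\chi(t/K)^2|e^{i\ve ty}-1|^2d\nu .
\]
For $|\ve t|\le\pi$, the average of $|e^{i\ve ty}-1|^2$ over the integers $0\le y\le1/\ve$ is at least $c\min(1,t^2)$. This proves $(3)$.
\end{proof}

\begin{prop}\label{prop:2expansion}
Let $G$ be $M$-regular. There exists $\beta\in\IR$ with $|\beta|\le CM$ such that for every stationary $S$,
\[
|\IE\,G(S)-G(s)-\beta\Theta|\le CMQ .
\]
\end{prop}

\begin{proof}
Since $-s$ is a rotation of $s$, we may replace $G$ by $(G(S)+G(-S))/2$. Then $G$ is invariant under $O(3)$. Consequently $G'(s)$ annihilates the infinitesimal rotations of $s$, and all sequences normal to the plane of $s$. We extend $G'(s)$ by continuity to all $u$ with $\|u\|<\infty$.

Let $F$ correspond to $m=m_1(0)$, and define a planar sequence by
\[
U_x(S)=F^TS_x-\tfrac12(1+F^TF)s_x .
\]
It does not change when $S$ is rotated. Given a configuration $S$, rotate it so that $S=s+u$ with $\|u\|$ minimal. Then $F=\iota+f$, where $\iota:\IR^2\to\IR^3$ is the inclusion and $|f|\le C\|u\|$. Hence
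\[
U_x=\iota^Tu_x+\tfrac12(f^T\iota-\iota^Tf)s_x+f^Tu_x-\tfrac12f^Tfs_x .
\]
The second term is an infinitesimal rotation, and the last two have norm at most $C\|u\|^2$. So $G'(s)U=G'(s)u+O(M\|u\|^2)$. Taylor's formula and Lemma~\ref{lem:2envelope}(4) yield
\[
|\IE\,G(S)-G(s)-G'(s)\IE U|\le CMQ .
\]

In complex notation $F^TS_x=2\overline m\cdot S_x$, and its expectation is $\int\chi(t)e^{i\theta x}d\nu$. By Lemma~\ref{lem:2envelope}(1), $\IE F^TF$ is the scalar $\int\chi(t)^2d\nu$. Therefore
\[
\IE U_x=e^{iqx}\int\Bigl[\chi(t)(e^{i\ve tx}-1)-\tfrac12(1-\chi(t))^2\Bigr]d\nu=i\ve xe^{iqx}\,\Theta+O(\la\ve x\ra^2Q).
\]
The sequence $\la\ve x\ra^2$ has norm at most $C$. The statement follows, with $\beta$ the value of $G'(s)$ on the sequence $i\ve xe^{iqx}$.
\end{proof}

\section{Lyapunov Exponents of Linear Systems with an Increasing Quadratic Form}\label{sec.3}

The lattice operator and its Dirac approximation will both be described by systems $\Phi'(X)=A(X)\Phi(X)$ in $\IC^8$. Their coefficients are close only in a weak sense. We therefore need a density for the sum of the positive Lyapunov exponents which is both smooth and weakly continuous in $A$.

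Let $Z$ be a Hermitian $8\times8$ matrix with $Z^2=1$ and $\tr Z=0$. For a matrix $T$, write $\Re T=(T+T^*)/2$.

\begin{defi}
For $0<a\le b$, let $\cA(a,b)$ be the convex set of measurable matrix functions $A$ on $\IR$ with $|A|\le b$ and $\Re(ZA)\ge a$ almost everywhere. Let $P(X)$ be the orthogonal projection onto the values at $X$ of the solutions which decay at $-\infty$. Set
\[
\cL(A)=\int\vp(X)\Re\tr\bigl(A(X)P(X)\bigr)dX .
\]
Set also $|A|_1=\int\la X\ra^{-6}|A(X)|dX$ and $\dist(A,\tilde A)=\sup_I|\int_I(A-\tilde A)|$, where $I$ runs over the intervals of length at most one.
\end{defi}

Part $(1)$ of the next lemma is the standard quadratic form criterion for an exponential dichotomy; compare \cite{C}. We include the proof because the other parts use it.

\begin{lemma}\label{lem:3dichotomy}
The following statements hold on $\cA(a,b)$, with constants depending only on $a,b$.

$(1)$ The projection $P$ has rank four and obeys $P'=(1-P)AP+PA^*(1-P)$. The function $\Re\tr(AP)$ is the logarithmic derivative of the volume spanned by four independent solutions which decay at $-\infty$.

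$(2)$ The functional $\cL$ is smooth with respect to the supremum norm, and
\[
|\cL'(A)A_1|\le C|A_1|_1,\qquad|\cL''(A)(A_1,A_2)|\le C|A_1|_1|A_2|_1,
\]
\[
|\cL'''(A)(A_1,A_1,A_1)|\le C\|A_1\|_\infty^3 .
\]

$(3)$ The functional $\cL$ is uniformly continuous with respect to $\dist$.
\end{lemma}

\begin{proof}
$(1)$ For $\Phi\in H^1(\IR;\IC^8)$ we have $\Re(Z\Phi,\Phi'-A\Phi)_{L^2}\le-a\|\Phi\|_{L^2}^2$. The adjoint operator obeys the same inequality, since $\Re(ZA^*)=Z\Re(ZA)Z$. So $d/dX-A$ is invertible on $L^2$. After conjugation by $e^f$, with $f$ real and bounded and $|f'|\le a/2$, the norm of the inverse is still at most $2/a$. The value of a solution at a point is controlled by its $L^2$-norm on an adjacent unit interval. Hence the Green function obeys
\begin{equation}\label{eq:3green}
|\cG(X,X')|\le Ce^{-a|X-X'|/2}.
\end{equation}
The matrix $\Pi(X)=-\cG(X-0,X)$ is the projection onto the solutions decaying at $-\infty$ along those decaying at $+\infty$. For small $\|A_1\|_\infty$, the Green function of $A+A_1$ is the convergent series $\cG+\cG A_1\cG+\cdots$. So the rank of $\Pi$ is constant on the segment from $A$ to $aZ$, and it equals four. The two formulas follow by differentiating $P=\Psi(\Psi^*\Psi)^{-1}\Psi^*$ and $\frac12\log\det\Psi^*\Psi$, where the columns of $\Psi$ are four independent solutions decaying at $-\infty$.

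$(2)$ By the series and \eqref{eq:3green}, the first three derivatives of $\Pi(X)$ with respect to $A$ are bounded by
\[
C\la X\ra^6|A_1|_1,\qquad C\la X\ra^{12}|A_1|_1|A_2|_1,\qquad C\|A_1\|_\infty^3,
\]
respectively. The Kerzman--Stein identity $P=\Pi(1+\Pi-\Pi^*)^{-1}$ expresses $P$ as a smooth function of $\Pi$. Since $\vp$ decays rapidly, the bounds on $\cL$ follow.

$(3)$ Suppose that $A_j\to A$ in the weak-$*$ topology of $L^\infty$. By the Arzel\`a--Ascoli theorem and the integral equation, the fundamental solutions converge locally uniformly. By \eqref{eq:3green}, every limit point of $\Pi_j(0)$ is a projection whose range and kernel consist of initial values of solutions decaying at $-\infty$ and $+\infty$, respectively. So it equals $\Pi(0)$. Thus $P_j\to P$ locally uniformly, and $\cL(A_j)\to\cL(A)$. The set $\cA(a,b)$ is weak-$*$ sequentially compact, and $\dist(A_j,\tilde A_j)\to0$ implies that $A_j-\tilde A_j\to0$ in the weak-$*$ topology. This proves $(3)$.
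\end{proof}

We also need Ky Fan's maximum principle with a remainder.

\begin{lemma}\label{lem:3fan}
Let $T$ be a Hermitian matrix with $T^2\ge\omega^2$, $\omega>0$, and let $P_+$ be its positive spectral projection. For every orthogonal projection $P$,
\[
\tr(TP)\le\tr(TP_+)-\omega|P-P_+|^2 .
\]
\end{lemma}

\begin{proof}
The diagonal blocks of $(P-P_+)^2$ with respect to $P_+$ are $P_+(1-P)P_+$ and $(1-P_+)P(1-P_+)$. Hence $\tr T(P_+-P)=\tr\bigl((T^2)^{1/2}(P-P_+)^2\bigr)$.
\end{proof}

\section{Transfer Matrices at Intermediate Frequencies}\label{sec.4}

We now return to the operator \eqref{eq:1H}. For $\omega>0$, set
\[
\ell_\omega(S)=\ve^{-1}\Tr\log|\Delta^{-1}H(S)-i\omega| .
\]
Since $\int_0^\infty\log(|\lambda-i\omega|/\omega)\,d\omega=\pi|\lambda|/2$ for real $\lambda$, we have
\begin{equation}\label{eq:4energy}
e(S)-e(s)=-\frac{\Delta\ve}{2\pi}\int_0^\infty\bigl(\ell_\omega(S)-\ell_\omega(s)\bigr)d\omega .
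\end{equation}
We need an upper bound for this integral. In this section we treat the range $\eta\le\omega\le\La$, where $0<\eta\le1$ and $\La\ge2$. This range supplies the negative term which will absorb all errors.

The equation $H(S)\psi=i\omega\Delta\psi$ can be written as
\begin{equation}\label{eq:4equation}
\begin{split}
&\psi_{x+1}+\psi_{x-1}-2\cos(q/2)\psi_x=\Delta\tau_3(W_x-i\omega)\psi_x,\\
&W_x=\tau_1+\ka S_x\cdot\sigma+\gamma\tau_3,\qquad\gamma=\frac{2\cos k-2\cos(q/2)}{\Delta}.
\end{split}
\end{equation}
Note that $|\gamma|\le C|q-2k|/\ve$. We use variation of constants, as is customary at weak coupling \cite{PF}. Define $\Phi_x=(\Phi_x^+,\Phi_x^-)\in\IC^8$ by
\[
\psi_y=\Phi_x^+e^{iqy/2}+\Phi_x^-e^{-iqy/2},\qquad y=x-1,\ x .
\]
Let $\rho_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\rho_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\rho_-=\rho_+^*$ act on the index $\pm$. Then \eqref{eq:4equation} becomes $\Phi_{x+1}=(1+\ve N_x)\Phi_x$, where
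\[
N_x=-i\lambda\tau_3(W_x-i\omega)Y_x,\qquad Y_x=\rho_3+e^{-iqx}\rho_+-e^{iqx}\rho_-,
\]
and $\lambda=\sin k/\sin(q/2)=1+O(\ve)$. Since $Y_x^2=0$, we have $1+\ve N_x=e^{\ve N_x}$. We regard sequences as step functions of $X\in\IR$, with $x=\lfloor X/\ve\rfloor$. Then the recursion is exactly the system $\Phi'=N\Phi$, sampled on $\ve\IZ$.

Set $Z=-\tau_3\rho_3$. The matrices $W_x$ and $\rho_3Y_x$ are Hermitian and commute, so $\Re(ZN_x)=\lambda\omega\rho_3Y_x$. This is only semidefinite. However, with $\Omega_x=-\lambda\omega\tau_3(Y_x-\rho_3)$,
\begin{equation}\label{eq:4positive}
\Re\bigl(Z(N-\Omega)\bigr)=\lambda\omega .
\end{equation}
We remove $\Omega$ by a change of variables. The step function $e^{\pm iqx}$ has the primitive
\[
\ve e^{\pm iqx}\bigl((e^{\pm iq}-1)^{-1}+X/\ve-x\bigr).
\]
Let $\Gamma-1$ be the corresponding primitive of $\Omega$. Thus $\Gamma=1+O(\omega\ve)$, and $\Gamma$ does not depend on $S$.

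\begin{defi}
For $m\in\IC^3$, set
\[
B(m)=\tau_2\rho_3-i\ka\tau_3\bigl((m\cdot\sigma)\rho_+-(\overline m\cdot\sigma)\rho_-\bigr).
\]
The lattice generator and the averaged generator are
\[
A^\lat(S)=\Gamma^{-1}(N\Gamma-\Omega),\qquad A^\av(S)=\omega Z+B(m_K)+i\ka Z\,n_K\cdot\sigma .
\]
\end{defi}

The matrix $B(m)$ is Hermitian and anticommutes with $Z$. Both generators are affine in $S$. A rotation of $S$ conjugates them by a constant unitary. A shift of $S$ translates them by $\ve$ and conjugates them by $e^{iq\rho_3/2}$. So for stationary $S$, the unitarily invariant quantities $f(X)$ considered below have $\ve$-periodic expectation. We write $\Mean f=\ve^{-1}\int_0^\ve\IE f(X)dX$. As $\chi(2\pi j/\ve)=0$ for integers $j\ne0$, both generators obey
\begin{equation}\label{eq:4mean}
\IE\,\cL(A)=\Mean\Re\tr(AP).
\end{equation}

\begin{lemma}\label{lem:4compare}
Let $\eta,\La$ and $\delta>0$ be given. There exists $\delta'>0$ such that if
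\begin{equation}\label{eq:4small}
K^{-1}+\ve+|q-2k|/\ve\le\delta',
\end{equation}
then the following statements hold for $\eta\le\omega\le\La$.

$(1)$ The functional $\cL(A^\lat(\cdot))$ is $C(\eta,\La)$-regular, and $\ell_\omega(S)=\IE\,\cL(A^\lat(S))$ for every stationary $S$. This part requires only that $\ve$ be small in terms of $\eta,\La$.

$(2)$ The functional $G_\omega=\cL(A^\lat(\cdot))-\cL(A^\av(\cdot))$ is $\delta$-regular.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\eta,\La$, but not on $K,\ve,q$. We have $A^\lat=N-\Omega+O(\ve)$ and $\Re(ZA^\av)=\omega$. By \eqref{eq:4positive}, both generators belong to $\cA(\eta/2,C)$ whenever $\|S\|_\infty\le2$. An increment $u$ of $S$ changes either generator by a function $A_1$ with $|A_1|_1\le C|u|_1$ and $\|A_1\|_\infty\le C\|u\|_\infty$. By Lemma~\ref{lem:3dichotomy}(2), each of the two functionals, and hence also $G_\omega$, obeys
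\begin{equation}\label{eq:4derivatives}
|G'u|\le C|u|_1,\qquad|G''(u,\tilde u)|\le C|u|_1|\tilde u|_1,\qquad|G'''(u,u,u)|\le C\|u\|_\infty^3
\end{equation}
on this ball. This proves the regularity in $(1)$.

The identity in $(1)$ is the Thouless formula. Suppose first that $S$ has period $n$. Let $H^{(\xi)}$ be the Floquet matrix for the boundary condition $\psi_{x+n}=\xi\psi_x$. The hopping matrix $-\tau_3$ is unitary. Hence $\xi^4\det(H^{(\xi)}-i\omega\Delta)$ is, up to a constant of modulus one, the characteristic polynomial of the monodromy matrix. If $\xi_j$ are its roots, Jensen's formula gives
\[
n\Tr\log|H-i\omega\Delta|=\sum_j\log^+|\xi_j| .
\]
The right-hand side is the growth per period of the logarithm of the volume spanned by the solutions decaying at $-\infty$. The change of variables from $(\psi_x,\psi_{x-1})$ to $\Gamma^{-1}\Phi$ is bounded with bounded inverse. So Lemma~\ref{lem:3dichotomy}(1) and \eqref{eq:4mean} give
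\[
\IE\,\cL(A^\lat(S))=\ve^{-1}\Tr\log|H-i\omega\Delta| .
\]
Both sides are expectations of functions of $S$ which are continuous in the product topology. Measures carried by periodic configurations are weakly dense among the stationary ones, so the identity holds in general. Its right-hand side differs from $\ell_\omega(S)$, as defined above, by the constant $4\ve^{-1}\log\Delta$. Only differences of values of $\ell_\omega$ occur in \eqref{eq:4energy}. In part $(1)$ and from here on, we include this constant in $\ell_\omega$ for all $\omega$.

$(2)$ We have
\[
N-\Omega=\omega Z+(\tau_2-i\ka\tau_3S_x\cdot\sigma)Y_x+O(\ve+|\gamma|).
\]
Over an interval of length at most one, the integrals of $e^{\pm iqx}$ are $O(\ve)$. The integrals of $S_x-n_K(x)$ and $e^{-iqx}S_x-m_K(x)$ are $O(K^{-1})$, because the averaging kernel has sum one and first absolute moment $O(K^{-1})$ in the variable $X$. Hence $\dist(A^\lat,A^\av)\le C\delta'$. Let $0<\delta_1<1$. By Lemma~\ref{lem:3dichotomy}(3), if $\delta'$ is small, then $|G_\omega(S)|\le\delta_1^3$ for $\|S\|_\infty\le2$.

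Let $\|S\|_\infty\le1$. Difference quotients with step $\delta_1$, together with the third bound in \eqref{eq:4derivatives}, give
\[
|G_\omega'(S)u|\le C\delta_1\|u\|_\infty,\qquad|G_\omega''(S)(u,u)|\le C\delta_1\|u\|_\infty^2 .
\]
Now let $\|u\|=1$ and $L\ge1$. Write $u=u'+u''$, where $u''$ is the restriction of $u$ to the set $\{|u_x|>L\}$. Then $\|u'\|_\infty\le L$, $|u'|_1\le C$ and $|u''|_1\le L^{-1}$. By \eqref{eq:4derivatives},
\[
|G_\omega'(S)u|+|G_\omega''(S)(u,u)|\le C\delta_1L^2+CL^{-1}.
\]
Take $L=\delta_1^{-1/3}$, and then take $\delta_1$ small.
\end{proof}

Here and below, $\beta$ denotes a number which does not depend on $S$.

\begin{prop}\label{prop:4middle}
There exists $c_1=c_1(k,\ka)>0$ with the following property. Given $\eta,\La$ and $\delta>0$, there exists $\delta'>0$ such that under \eqref{eq:4small},
\[
\int_\eta^\La\bigl(\ell_\omega(S)-\ell_\omega(s)\bigr)d\omega\le\beta\Theta-(c_1-\delta-C_\eta K^2\ve^2)Q-(\ka^2\log\La-C_\eta)d_K
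\]
for all stationary $S$. Here $|\beta|\le\delta$, and $C_\eta$ depends only on $k,\ka,\eta$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:4compare} and Proposition~\ref{prop:2expansion}, applied to $\int_\eta^\La G_\omega\,d\omega$, we may replace $\ell_\omega$ by $\IE\,\cL(A^\av)$ at the cost of $\beta\Theta+\delta Q$. Let $P$ be the projection associated with $A^\av$.

The Hermitian part of $A^\av$ is $T=\omega Z+B(m)$ with $m=m_K$, and $T^2=\omega^2+B(m)^2$. Let $P_+$ be its positive spectral projection, and let $r_1,r_2$ be the eigenvalues of $\ka^2(m\cdot\sigma)^*(m\cdot\sigma)$. Then
\begin{equation}\label{eq:4r}
r_1+r_2=2\ka^2|m|^2,\qquad r_1r_2=\ka^4|m\cdot m|^2 .
\end{equation}
The two summands of $B(m)$ commute. Conjugation by $\tau_3$ changes the sign of the first one only, and conjugation by $\tau_2$ changes the sign of the second one only. So the eigenvalues of $B(m)$ are $\pm1\pm\sqrt{r_j}$, with independent signs. Since $\tr T=0$,
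\[
\tr(TP_+)=f_\omega(r_1)+f_\omega(r_2),\qquad f_\omega(r):=\sum_\pm\bigl(\omega^2+(1\pm\sqrt r)^2\bigr)^{1/2}.
\]
For the spiral, $A^\av$ is constant and Hermitian. Hence $P=P_+$ and $\cL(A^\av(s))=f_\omega(\ka^2)+f_\omega(0)$. Set $f=\int_\eta^\La f_\omega\,d\omega$. By \eqref{eq:4mean} and Lemma~\ref{lem:3fan},
\begin{equation}\label{eq:4sumrule}
\begin{split}
\int_\eta^\La\bigl(\IE\,\cL(A^\av(S))-\cL(A^\av(s))\bigr)d\omega\le{}&\IE\bigl[f(r_1)+f(r_2)-f(\ka^2)-f(0)\bigr]\\
&-\int_1^2\Mean|P-P_+|^2\,d\omega .
\end{split}
\end{equation}

Consider the first term on the right. The numbers $r_j$ lie in a fixed interval $[0,C]$. There $f_\omega$ is smooth, being a smooth even function of $\sqrt r$. As $\omega\to\infty$, we have $f_\omega(r)=2\omega+(1+r)/\omega+O(\omega^{-3})$ in $C^2[0,C]$. Therefore $f'\ge\log\La-C_\eta$ and $|f''|\le C_\eta$. It follows that
\[
f(r_1)+f(r_2)\le f(r_1+r_2)+f(0)+C_\eta r_1r_2 .
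\]
We expand $f(r_1+r_2)$ around $\ka^2$ and use \eqref{eq:4r} and Lemma~\ref{lem:2envelope}(1),(2). The first term in \eqref{eq:4sumrule} is then at most
\begin{equation}\label{eq:4potential}
-(\ka^2\log\La-C_\eta)d_K+C_\eta K^2\ve^2Q .
\end{equation}

Consider the second term. Here $1\le\omega\le2$, so the constants do not depend on $\eta,\La$. Since $T$ commutes with $P_+$, Lemma~\ref{lem:3dichotomy}(1) gives $|P'|\le C|P-P_+|+C|n_K|$. For integers $0\le y\le1/\ve$, we compare $P_+$ with $P$ at $X$ and at $X+\ve y$, and integrate $P'$ in between. Using $\IE|n_K|^2\le d_K$, we obtain
\[
\Mean|P_+(\cdot+\ve y)-P_+|^2\le C\Mean|P-P_+|^2+Cd_K .
\]
The parts of $2P_+-1$ which commute and anticommute with $Z$ are $\omega Z(\omega^2+B^2)^{-1/2}$ and $B(\omega^2+B^2)^{-1/2}$. The first has a uniformly bounded inverse. So $B$, and with it $m$, is a Lipschitz function of $P_+$. Lemma~\ref{lem:2envelope}(3) now gives
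\begin{equation}\label{eq:4coercive}
\Mean|P-P_+|^2\ge c_1Q-Cd_K .
\end{equation}
The statement follows from \eqref{eq:4sumrule}--\eqref{eq:4coercive}.
\end{proof}

\begin{remark}\label{rem:4half}
At $\mu=0$ the bound on the exponents is sharp already on the lattice. Let $w>0$ and $V_x=\Delta\tau_1+JS_x\cdot\sigma$. The singular values of $\tau_3(V_x-iw)$ are $a_\pm=(w^2+(J\pm\Delta)^2)^{1/2}$, each with multiplicity two. So the four largest singular values of the one-step transfer matrix at energy $iw$ are $\exp\arsinh(a_\pm/2)$, each twice. The Thouless formula gives
\[
\Tr\log|H(S)-iw|\le2\sum_\pm\arsinh(a_\pm/2).
\]
For $S=s^\pi$ we have $H^2=h^2+V^2$ with commuting terms, and integration over the spectrum of $h$ gives equality. Thus $s^\pi$ minimizes $e$ at half filling.
\end{remark}

\section{Resolvent Estimates at Small and Large Frequencies}\label{sec.5}

It remains to show that the ranges $\omega\le\eta$ and $\omega\ge\La$ contribute only small errors to \eqref{eq:4energy}. For small $\omega$ the difficulty is that $H(S)$ need not have a gap at zero. But $H(s)$ has one, and this suffices for an upper bound. We begin with this fact. The gauge transformation and the winding number in its proof are well known; see \cite{BJKL,MM,TS}.

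\begin{lemma}\label{lem:5spiral}
There exists $0<g\le1$ such that if $\ve+|q-2k|/\ve$ is small enough, then the following statements hold.

$(1)$ $H(s)$ has no spectrum in $(-g\Delta,g\Delta)$.

$(2)$ $H_+(s)$ is Fredholm. Its kernel has odd dimension if $\ka>1$ and even dimension if $\ka<1$.

$(3)$ The function $\theta\mapsto e(s^\theta)$ is continuous on $[0,\pi]$ and smooth near $q$.
\end{lemma}

\begin{proof}
Conjugation by $e^{iqx\sigma_3/2}$ turns $H(s)$ into the convolution operator with symbol
\[
(a-b\sigma_3)\tau_3+\Delta\tau_1+J\sigma_1,
\]
where $a(p)=2\cos k-2\cos p\cos(q/2)$ and $b(p)=2\sin p\sin(q/2)$. The symbol anticommutes with $\sigma_3\tau_2$. In a suitable eigenbasis of this matrix it equals $\left(\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\right)$, where
\[
D=\begin{pmatrix}a-b+i\Delta&J\\J&a+b-i\Delta\end{pmatrix},\qquad\det D=a^2-b^2+\Delta^2-J^2+2i\Delta b .
\]
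For $(1)$ it is enough to show that $|\det D|\ge c\Delta(|a|+|b|+\Delta)$. Fix a small $c_0>0$. If $|b|\ge c_0(|a|+\Delta)$, the imaginary part gives the bound. Assume the opposite inequality. If $\cos p\le0$, then $a\ge2\cos k$ and $\Re\det D\ge a^2/2$. If $\cos p>0$, then $|a-\gamma\Delta|\le C|b|$, with $\gamma$ from \eqref{eq:4equation}. Hence $|a|+|b|\le C(|\gamma|+c_0)\Delta$ and $|\Re\det D|\ge|1-\ka^2|\Delta^2/2$. This proves $(1)$. Part $(3)$ follows by writing $e(s^\theta)$ as an integral of the trace norm of the symbol.

By the Gohberg--Krein theorem \cite{GK}, a block Toeplitz operator with continuous invertible symbol is Fredholm, and its index is minus the winding number of the determinant. The dimension of $\ker H_+(s)$ is the sum of the dimensions of the kernel and the cokernel of the Toeplitz operator with symbol $D$. So it has the parity of the winding number of $\det D$. Now $\Im\det D$ has the sign of $\sin p$, $\det D(\pi)>0$, and $\det D(0)=(\gamma^2+1-\ka^2)\Delta^2$. This proves $(2)$.
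\end{proof}

Write $H=h\tau_3+V$, so that $|V_x|\le C\ve$. Set $\cR_0(z)=(h\tau_3-z)^{-1}$ and $\cR(z)=(H-z)^{-1}$. We will use the formula
\begin{equation}\label{eq:5free}
(h-z)^{-1}(x,y)=\frac{ie^{i\zeta|x-y|}}{2\sin\zeta},\qquad2\cos k-2\cos\zeta=z,\quad\Im\zeta>0 .
\end{equation}

\begin{prop}\label{prop:5small}
If $\ve+|q-2k|/\ve$ is small enough, then for $0<\eta\le1$ and all stationary $S$,
\[
\int_0^\eta\bigl(\ell_\omega(S)-\ell_\omega(s)\bigr)d\omega\le\beta\Theta+C\eta Q,\qquad|\beta|\le C\eta .
\]
\end{prop}

\begin{proof}
For $0\le\omega\le1$ and real $\lambda$, set
\[
\varrho_\omega(\lambda)=\frac12\log\frac{\lambda^2+\omega^2+\chi(2\lambda/g)}{\lambda^2+1}.
\]
Then $\log|\lambda-i\omega|\le\log|\lambda-i|+\varrho_\omega(\lambda)$, with equality for $|\lambda|\ge g$. Define
\[
\tilde G_\omega(S)=\ve^{-1}\tr\varrho_\omega(\Delta^{-1}H(S))(0,0).
\]
By Lemma~\ref{lem:5spiral}(1),
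\[
\ell_\omega(S)-\ell_\omega(s)\le\ell_1(S)-\ell_1(s)+\IE\,\tilde G_\omega(S)-\tilde G_\omega(s).
\]
By Lemma~\ref{lem:4compare}(1), $\ell_1$ is the expectation of a $C$-regular functional. In view of Proposition~\ref{prop:2expansion}, it is enough to show that $\tilde G_\omega$ is $C$-regular, uniformly in $\omega$.

The functions $\varrho_\omega$ are uniformly smooth. Outside $[-2,2]$ they agree with functions analytic in $|z|\ge2$ and vanishing at infinity. Glue this analytic extension to the Taylor extension of order $20$ off the real axis, using a cutoff in $2\le|z|\le3$. The resulting function $\tilde\varrho_\omega$ has $\bar\partial\tilde\varrho_\omega$ supported in $|z|\le3$ and bounded by $C|\Im z|^{20}$. The Helffer--Sj\"ostrand formula \cite{D} gives
\begin{equation}\label{eq:5HS}
\tilde G_\omega(S)=\frac v\pi\int\bar\partial\tilde\varrho_\omega(z)\tr\cR(\Delta z)(0,0)\,d^2z .
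\end{equation}

Let $|z|\le3$ and $b=|\Im z|>0$. By \eqref{eq:5free}, $|\cR_0(\Delta z)(x,y)|\le Ce^{-2c\ve b|x-y|}$. So the rows and columns of $\cR_0$, weighted by $e^{c\ve b|x-y|}$, have $\ell^2$-norm at most $C(\ve b)^{-1/2}$. For small $c$, the Combes--Thomas argument \cite{CT} shows that $\cR(\Delta z)$, conjugated by such a weight, has norm at most $C(\ve b)^{-1}$. The identity $\cR=\cR_0-\cR_0V\cR_0+\cR_0V\cR V\cR_0$ now gives
\[
|\cR(\Delta z)(x,y)|\le Cb^{-2}e^{-c\ve b|x-y|}.
\]
The first two derivatives of $\cR$ in the direction $u$ are $-J\cR(u\cdot\sigma)\cR$ and $2J^2\cR(u\cdot\sigma)\cR(u\cdot\sigma)\cR$. Moreover, $\ve\sum_xe^{-c\ve b|x|}|u_x|\le Cb^{-4}\|u\|$. So their $(0,0)$ entries are bounded by $Cb^{-8}\|u\|$ and $Cb^{-14}\|u\|^2$. Inserting these bounds in \eqref{eq:5HS} finishes the proof.
\end{proof}

For large $\omega$ the perturbation series converges. Its second order term is the only one which is not small, and it is nearly maximal at the spiral.

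\begin{prop}\label{prop:5large}
If $\La$ is large enough and $\ve$ is small in terms of $\La$, then for all stationary $S$,
\[
\int_\La^\infty\bigl(\ell_\omega(S)-\ell_\omega(s)\bigr)d\omega\le\beta\Theta+C\La^{-1}Q,\qquad|\beta|\le C\La^{-1}.
\]
\end{prop}

\begin{proof}
Let $w=\omega\Delta\ge\La\Delta$ and $\cR_0=\cR_0(iw)$, and let $\zeta$ be as in \eqref{eq:5free} with $z=iw$. We have $\Im\zeta\ge c\min(w,1)$ and $|\sin\zeta|\ge c(1+w)$. Hence
\begin{equation}\label{eq:5kernel}
|\cR_0(x,y)|\le C,\qquad\sum_y|\cR_0(x,y)|e^{\ve|x-y|}\le C/w .
\end{equation}
Integrating the Neumann series over the coupling constant, we get
\[
\Tr\log|H-iw|=\Tr\log|h\tau_3-iw|+\sum_{j\ge1}\frac{(-1)^{j+1}}j\Re\Tr(V\cR_0)^j .
\]
The term $j=1$ does not depend on $S$, since the Pauli matrices are traceless.

Let $j\ge3$ and $L=\lceil1/\ve\rceil$. Then $\ve^{-1}\Re\Tr(V\cR_0)^j$ is the expectation of
\[
(\ve L)^{-1}\sum_{x=0}^{L-1}\Re\tr(V\cR_0)^j(x,x).
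\]
This is a sum over closed paths $x_1,\dots,x_j,x_1$ with $0\le x_1<L$. Fix one vertex $x_i=y$. Estimate the last edge by the first bound in \eqref{eq:5kernel}, and the other edges by the second. The total weight of these paths, including the factors $|V|\le C\ve$, is at most $C\ve(C/\omega)^{j-1}e^{-\ve|y|}$. A first derivative inserts $|u_y|$ at one vertex. A second derivative inserts $|u_y||u_{y'}|\le(|u_y|^2+|u_{y'}|^2)/2$ at two vertices. So the functional is $Cj^2(C/\omega)^{j-1}$-regular. Summing over $j\ge3$ and integrating over $\omega\ge\La$, we obtain a $C\La^{-1}$-regular functional, to which Proposition~\ref{prop:2expansion} applies.

Let $j=2$. The diagonal blocks of $\cR_0$ are $(h-iw)^{-1}$ and $-(h+iw)^{-1}$. By \eqref{eq:5free}, the part of this term which depends on $S$ contributes $\int\Psi\,d\nu-\Psi(q)$ to the integral in question, where
\[
\Psi(\theta)=\frac{\ka^2v}2\int_{\La\Delta}^\infty\Upsilon_w(\theta)\,dw,\qquad\Upsilon_w(\theta)=\Re\sum_{y\in\IZ}\frac{e^{2i\zeta|y|}\cos\theta y}{\sin^2\zeta}.
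\]
Termwise differentiation gives
\begin{equation}\label{eq:5Psi}
|\Psi'|\le C(\La\ve)^{-1},\qquad|\Psi''|\le C(\La\ve)^{-2}.
\end{equation}
We claim that for fixed $\La$,
\begin{equation}\label{eq:5max}
\max_{[0,\pi]}\Psi\le\Psi(2k)+o(1),\qquad\ve\to0 .
\end{equation}
For $w\le1$ we have $\zeta=k+iw/v+O(w^2)$. Replace $\zeta$ by $k+iw/v$ in the exponent and by $k$ in the denominator. This changes $\Upsilon_w$ by at most $C\sum_y(w+w^2|y|)e^{-cw|y|}\le C$. Let $p_w(\alpha)=\sum_ye^{-2w|y|/v}\cos\alpha y$ be the Poisson kernel. Since $\theta+2k$ stays away from $2\pi\IZ$ for $\theta\in[0,\pi]$, we get
\[
\Upsilon_w(\theta)=\frac{p_w(\theta-2k)}{2\sin^2k}+O(1).
\]
For $w\ge1$ we have $|\Upsilon_w|\le Cw^{-2}$. By dominated convergence,
\[
\Psi(\theta)=c\int_{\La\Delta}^1p_w(\theta-2k)\,dw+\Psi_0(\theta)+O(\La\Delta),
\]
where $\Psi_0$ is continuous on $[0,\pi]$ and does not depend on $\ve$. The integral is maximal at $\theta=2k$. As $\ve\to0$, it tends to infinity at this point and stays bounded outside any fixed neighborhood of it. This proves \eqref{eq:5max}.

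For small $\ve$ and $\theta=q+\ve t\in[0,\pi]$, we conclude that
\[
\Psi(\theta)-\Psi(q)\le\ve\Psi'(q)\,t\chi(t)+C\La^{-1}\min(1,t^2).
\]
For $|t|\le1$ this is Taylor's formula with \eqref{eq:5Psi}. For $|t|>1$ it follows from \eqref{eq:5max}, \eqref{eq:5Psi} and $|q-2k|\le\ve$. Integration against $\nu$ finishes the proof.
\end{proof}

\section{Ground States of the Chain -- Proof of Theorems A and B}\label{sec.6}

We first combine the three ranges of frequencies. The resulting inequality still contains a term linear in $\Theta$. This term disappears when $q$ is the best pitch among spirals.

\begin{prop}\label{prop:6total}
For every $0<\delta\le c_1/8$ there exist $t_0,\ve_0>0$ such that the following holds. If $\ve\le\ve_0$ and $|q-2k|\le t_0\ve$, then there is $\beta$ with $|\beta|\le\delta$ such that for all stationary $S$,
\begin{equation}\label{eq:6total}
e(S)-e(s^q)\ge\frac{\Delta\ve}{2\pi}\Bigl(\frac{c_1}2Q-\beta\Theta\Bigr).
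\end{equation}
\end{prop}

\begin{proof}
We choose the parameters in the following order. First take $\eta$ with $C\eta\le\delta/3$ in Proposition~\ref{prop:5small}. Next take $\La$ so large that $C\La^{-1}\le\delta/3$ in Proposition~\ref{prop:5large} and $\ka^2\log\La\ge C_\eta$ in Proposition~\ref{prop:4middle}. Let $\delta'$ be given by the latter proposition, with $\delta/3$ in place of $\delta$. Fix $K\ge\max(1,3/\delta')$ and a small $t_0\le\delta'/3$. Finally, take $\ve_0$ so small that all three propositions apply and $C_\eta K^2\ve_0^2\le c_1/4$. Adding the three estimates and using \eqref{eq:4energy}, we obtain \eqref{eq:6total}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $q_*$ be a point at which the continuous function $\theta\mapsto e(s^\theta)$ attains its minimum on $[0,\pi]$.

We start with $(2)$. Apply \eqref{eq:6total} with $q=2k$ and $S=s^{q_*}$. With $t=(q_*-2k)/\ve$, we get
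\[
\frac{c_1}2\min(1,t^2)\le\delta|t|\chi(t).
\]
The right-hand side is at most $c_1/4$. Hence $|t|<1$, and then $|t|\le2\delta/c_1$. Since $\delta$ can be taken arbitrarily small as $\ve\to0$, this proves $(2)$. Part $(3)$ now follows from Lemma~\ref{lem:5spiral}.

To prove $(1)$, fix $\delta=c_1/8$. By $(2)$, Proposition~\ref{prop:6total} applies with $q=q_*$ once $\ve$ is small. Test \eqref{eq:6total} on the spirals $s^{q_*+\ve t}$ with $|t|\le1$, for which $Q=t^2$ and $\Theta=t$. By Lemma~\ref{lem:5spiral}(3) and the choice of $q_*$, the left-hand side is $O(t^2)$ as $t\to0$. Therefore $\beta=0$. Since $\Delta=v\ve$, the inequality \eqref{eq:6total} becomes \eqref{eq:1main}. If $S$ is a minimizer, then $Q=0$, and Lemma~\ref{lem:2envelope}(4) shows that $S$ is almost surely a rotation of $s^{q_*}$. The converse follows from rotation invariance.
\end{proof}

\begin{proof}[Proof of Theorem B]
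In this proof the constants may also depend on $\Delta$. Let $q=q_*$ and $s=s^q$.

$(1)$ Let $S^{\mathrm{per}}$ be the $N$-periodic extension of $S$. Removing one bond per period from $H(S^{\mathrm{per}})$ leaves a direct sum of copies of $H_N(S)$. Each bond has trace norm $8$. The triangle inequality for the trace norm per period gives $|Ne(S^{\mathrm{per}})-E_N(S)|\le2$. In the gauge of Lemma~\ref{lem:5spiral}, the same argument gives $|Ne(s)-E_N(s)|\le2$. Since $E_N(S)\le E_N(s)$,
\[
e(S^{\mathrm{per}})-e(s)\le4/N .
\]
Set $r_x=S_{x+1}+S_{x-1}-2\cos q\,S_x$ for $1<x<N$. By \eqref{eq:1main},
\[
\sum_x|r_x|^2\le N\int(2\cos\theta-2\cos q)^2d\nu_{S^{\mathrm{per}}}(\theta)\le C .
\]
Define linear maps $F_x:\IR^2\to\IR^3$ by $F_xs_x=S_x$ and $F_xs_{x+1}=S_{x+1}$. Then $F_xs_{x-1}=S_{x-1}-r_x$. Hence $|F_x-F_{x-1}|\le C|r_x|$, and \eqref{eq:2three} gives $|F_x^TF_x-1|\le C|r_x|$. So there is a rotation $R_x$ whose restriction to $\IR^2$ is within $C|r_x|$ of $F_x$. After a correction of size at most $C|r_x|$, we may assume that $R_xs_x=S_x$. At the two end sites choose any rotations with this property. A rotation depends in a Lipschitz way on its restriction to a plane. This proves $(1)$.

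$(2)$ Lift $R_x$ to $u_x\in SU(2)$, choosing the signs successively so that $|u_{x+1}-u_x|\le C|R_{x+1}-R_x|$. Multiplication by $u$ preserves supports and commutes with $\Xi$, and
\[
u^*H_N(S)u=H_N(s)+\mathcal W,\qquad\mathcal W(x,x+1)=(1-u_x^*u_{x+1})\tau_3 .
\]
Here $\mathcal W$ is self-adjoint and couples only nearest neighbors. Call a bond bad if $|\mathcal W(x,x+1)|>g\Delta/8$. By $(1)$, there are at most $C$ bad bonds. Suppose that $\psi$ vanishes at $1$, at $N$, and at the endpoints of all bad bonds. Then Theorem~A(3) gives $\|(H_N(s)+\mathcal W)\psi\|\ge\frac34g\Delta\|\psi\|$ in the norm of $\ell^2$. These vectors form a subspace of codimension at most $C$, which proves $(2)$.

$(3)$ We may assume that $n$ is large. There is an interval $I=[x_0,x_1]\subset[1,n]$ of length at least $cn$ which contains no bad bond. Let $\mathcal W'$ and $\mathcal W''$ be the parts of $\mathcal W$ on the bonds of $[1,x_1]$ and of $I$, respectively.

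The operators $H_+(s)+t\mathcal W'$, $0\le t\le1$, are self-adjoint and Fredholm, and they anticommute with $\Xi$. Their nonzero eigenvalues near zero come in pairs $\pm\lambda$. So the parity of the dimension of the kernel does not depend on $t$, and by Theorem~A(3) it is odd. Hence there is a unit vector $\psi$ with $(H_+(s)+\mathcal W')\psi=0$. Since the kernel is $\Xi$-invariant and $\Xi^2=1$, we may take $\Xi\psi=\psi$.

The whole-line operator $H(s)+\mathcal W''$ has no spectrum in $(-\frac34g\Delta,\frac34g\Delta)$. It maps the restriction of $\psi$ to $\{x>x_0\}$ to a vector of norm at most $C$ supported in $\{x_0,x_0+1\}$. By the Combes--Thomas estimate, $|\psi_x|\le Ce^{-c(x-x_0)}$ for $x>x_0$. Cut $\psi$ off at the midpoint of $I$, normalize it, and multiply it by $u$. The resulting vector $\psi^L$ has the required properties. The reflection $x\mapsto N+1-x$ maps minimizers to minimizers, and this gives $\psi^R$. Finally, the difference of the two lowest eigenvalues of $\mathbf H_N(S)$ is the smallest absolute value of an eigenvalue of $H_N(S)$. Taking $n=\lfloor N/2\rfloor$ gives the last assertion.
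\end{proof}

\begin{thebibliography}{NVPW}

\bibitem[BJKL]{BJKL} B.~Braunecker, G.~I.~Japaridze, J.~Klinovaja, D.~Loss, Spin-selective Peierls transition in interacting one-dimensional conductors with spin-orbit interaction, \textit{Phys. Rev. B} \textbf{82} (2010), 045127.

\bibitem[BS]{BS} B.~Braunecker, P.~Simon, Interplay between classical magnetic moments and superconductivity in quantum one-dimensional conductors: toward a self-sustained topological Majorana phase, \textit{Phys. Rev. Lett.} \textbf{111} (2013), 147202.

\bibitem[BSL]{BSL} B.~Braunecker, P.~Simon, D.~Loss, Nuclear magnetism and electron order in interacting one-dimensional conductors, \textit{Phys. Rev. B} \textbf{80} (2009), 165119.

\bibitem[CEAB]{CEAB} T.-P.~Choy, J.~M.~Edge, A.~R.~Akhmerov, C.~W.~J.~Beenakker, Majorana fermions emerging from magnetic nanoparticles on a superconductor without spin-orbit coupling, \textit{Phys. Rev. B} \textbf{84} (2011), 195442.

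\bibitem[CT]{CT} J.-M.~Combes, L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \textit{Comm. Math. Phys.} \textbf{34} (1973), 251--270.

\bibitem[C]{C} W.~A.~Coppel, \textit{Dichotomies in Stability Theory}, Lecture Notes in Mathematics \textbf{629}, Springer, 1978.

\bibitem[D]{D} E.~B.~Davies, \textit{Spectral Theory and Differential Operators}, Cambridge University Press, 1995.

\bibitem[GK]{GK} I.~Gohberg, M.~G.~Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \textit{Amer. Math. Soc. Transl. (2)} \textbf{14} (1960), 217--287.

\bibitem[GDM]{GDM} A.~Gorczyca-Goraj, T.~Doma\'nski, M.~M.~Ma\'ska, Topological superconductivity at finite temperatures in proximitized magnetic nanowires, arXiv:1902.06750.

\bibitem[HSS]{HSS} W.~Hu, R.~T.~Scalettar, R.~R.~P.~Singh, Interplay of magnetic order, pairing and phase separation in a one dimensional spin fermion model, arXiv:1506.04809.

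\bibitem[KL]{KL} T.~Kennedy, E.~H.~Lieb, Proof of the Peierls instability in one dimension, \textit{Phys. Rev. Lett.} \textbf{59} (1987), 1309--1312.

\bibitem[K]{K} A.~Yu.~Kitaev, Unpaired Majorana fermions in quantum wires, \textit{Phys.-Usp.} \textbf{44} (2001), 131--136.

\bibitem[KSYL]{KSYL} J.~Klinovaja, P.~Stano, A.~Yazdani, D.~Loss, Topological superconductivity and Majorana fermions in RKKY systems, \textit{Phys. Rev. Lett.} \textbf{111} (2013), 186805.

\bibitem[LN]{LN} E.~H.~Lieb, B.~Nachtergaele, Stability of the Peierls instability for ring-shaped molecules, \textit{Phys. Rev. B} \textbf{51} (1995), 4777--4791.

\bibitem[LK]{LK} D.~H.~Lyons, T.~A.~Kaplan, Method for determining ground-state spin configurations, \textit{Phys. Rev.} \textbf{120} (1960), 1580--1585.

\bibitem[MM]{MM} I.~Martin, A.~F.~Morpurgo, Majorana fermions in superconducting helical magnets, \textit{Phys. Rev. B} \textbf{85} (2012), 144505.

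\bibitem[NVPW]{NVPW} J.~Neuhaus-Steinmetz, E.~Y.~Vedmedenko, T.~Posske, R.~Wiesendanger, Complex magnetic ground states and topological electronic phases of atomic spin chains on superconductors, arXiv:2109.13140.

\bibitem[PF]{PF} L.~Pastur, A.~Figotin, \textit{Spectra of Random and Almost-Periodic Operators}, Springer, 1992.

\bibitem[RMF]{RMF} I.~Reis, D.~J.~J.~Marchand, M.~Franz, Self-organized topological state in a magnetic chain on the surface of a superconductor, \textit{Phys. Rev. B} \textbf{90} (2014), 085124.

\bibitem[SRF]{SRF} M.~Schecter, M.~S.~Rudner, K.~Flensberg, Spin-lattice order in one-dimensional conductors: beyond the RKKY effect, \textit{Phys. Rev. Lett.} \textbf{114} (2015), 247205.

\bibitem[TS]{TS} S.~Tewari, J.~D.~Sau, Topological invariants for spin-orbit coupled superconductor nanowires, \textit{Phys. Rev. Lett.} \textbf{109} (2012), 150408.

\bibitem[T]{T} F.~Theil, A proof of crystallization in two dimensions, \textit{Comm. Math. Phys.} \textbf{262} (2006), 209--236.

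\bibitem[VF]{VF} M.~M.~Vazifeh, M.~Franz, Self-organized topological state with Majorana fermions, \textit{Phys. Rev. Lett.} \textbf{111} (2013), 206802.

\end{thebibliography}

\end{document}
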